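\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}

\title{On $\kappa$-existentially closed groups with prescribed automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\begin{abstract}
We show in ZFC that there is a complete $\kappa$-existentially closed group of cardinality $\lambda$ if and only if $\kappa < \lambda = \lambda^{<\kappa}$. For each such pair of cardinals, the automorphism group of any structure of size at most $\lambda$ is the outer automorphism group of a $\kappa$-existentially closed group of size $\lambda$. This settles a question of Kaya and Kuzucuo\u{g}lu for every pair of cardinals.
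\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an infinite cardinal. A group $G$ is \emph{$\kappa$-existentially closed} if it contains a solution of each system of fewer than $\kappa$ equations and inequations over $G$ that can be solved in some overgroup of $G$. When $\kappa = \aleph_0$ the prefix is dropped \cite{Scott}, \cite[\S IV.8]{LS}. Such a group is infinite and simple, so it has $|G|$ inner automorphisms, and it is \emph{complete} if it has no others. Its cardinality $\lambda$ satisfies $\lambda^{<\kappa} = \lambda$ \cite[Theorem 14]{CS}, and if $\lambda = \kappa$ then it has $2^{\lambda}$ automorphisms \cite{KKLM}. The case $\lambda > \kappa$ is the subject of a problem of Kaya and Kuzucuo\u{g}lu \cite[Problem 20.40]{KhMaz}.

\vspace{.25cm}

\noindent \textbf{Question.} For regular $\kappa$, must a $\kappa$-existentially closed group of cardinality $\lambda > \kappa$ have $2^{\lambda}$ automorphisms?

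\vspace{.25cm}

\noindent Counterexamples are known for certain $\lambda$. Shelah \cite{Sh} constructed complete existentially closed groups of cardinality $\aleph_1$. For uncountable regular $\kappa$ and $\lambda = 2^{\mu}$ with $\mu > \kappa$, Corson and Shelah \cite{CS} built a $\kappa$-existentially closed group of cardinality $\lambda$ with exactly $\lambda$ automorphisms. Independently, Brescia \cite{Br} obtained complete $\kappa$-existentially closed groups, with no abelian subgroup of size greater than $\kappa$, whenever $\lambda = \lambda^{<\kappa}$ is the successor of an uncountable regular cardinal $\theta \geq \kappa$. These results give no complete group when $\lambda$ is a limit cardinal or the successor of a singular cardinal. We treat all possible $\lambda$, and we also prescribe the outer automorphisms.

\begin{theorem}\label{main}
Suppose that $\aleph_0 \leq \kappa < \lambda = \lambda^{<\kappa}$. Let $H$ be a group and $M$ a first-order structure, both of cardinality at most $\lambda$. Then there are $2^{\lambda}$ pairwise non-isomorphic $\kappa$-existentially closed groups $G \geq H$ of cardinality $\lambda$ with the following properties.
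\begin{enumerate}[(a)]
\item $\Aut(G) = \Inn(G) \rtimes Q$ with $Q \cong \Aut(M)$. In particular $\Out(G) \cong \Aut(M)$.
\item Each abelian subgroup of $G$ of cardinality greater than $\kappa$ is conjugate into $H$.
\item If $H$ has no simple subgroup of cardinality $\lambda$, then all homomorphisms between distinct members of the family are trivial. If in addition every embedding $M \rightarrow M$ is onto, then every nontrivial endomorphism of $G$ is an automorphism.
\end{enumerate}
\end{theorem}

Taking $M$ to be a point gives complete groups. For example, there are complete existentially closed groups in every uncountable cardinality, including $\aleph_{\omega}$ and $\aleph_{\omega + 1}$. There is a complete $\aleph_1$-existentially closed group of cardinality $\beth_{\omega_1}$, and there is one of cardinality $2^{\aleph_0}$ exactly when the continuum hypothesis fails. The hypothesis on $\kappa$ and $\lambda$ is necessary (Corollary \ref{biconditional}), and the theorem accounts for every possible value of $|\Aut(G)|$ (Corollary \ref{spectrum}). Unlike \cite{Sh}, we do not prescribe the $L_{\infty, \omega}$-theory of $G$.

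The proof does not eliminate automorphisms one at a time, and this is why the cofinality of $\lambda$ plays no role. We attach to $G$ many copies of one rigid Coxeter group, which cannot be split over any of the subgroups amalgamated in the construction. Automorphisms must permute these copies up to conjugacy, and the way in which they are attached records the $\Aut(M)$-orbit of every finite sequence in $G$.

Several ingredients have precedents. A short chain with three alternating kinds of steps is used in \cite{CS}. The control of conjugating elements and abelian subgroups by Bass--Serre trees, and the recording of an element by its product with a free letter, appear in \cite[\S\S 3--4]{Br}. Graphs are coded by the orders of products of torsion generators in \cite{Wi}, and by Coxeter groups in \cite{GLNP}. Rigidity and the co-Hopf property for $2$-spherical Coxeter groups of finite rank are studied in \cite{CM} and \cite{Ca}. For prescribed outer automorphism groups without existential closedness, see \cite{DG}.

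Section \ref{background} contains the lemmas on Coxeter groups and amalgams. Theorem \ref{main} is proved in Section \ref{theproof}, and Section \ref{sizes} draws the consequences for the sizes of $G$ and $\Aut(G)$.

\section{Background lemmas}\label{background}

We begin with the Coxeter group that will be attached to $G$.

\begin{notation}
We write $\iota_h$ for the map $g \mapsto hgh^{-1}$ and $F(X)$ for the free group on $X$. Let $(W, S)$ be a Coxeter system, with $S$ possibly infinite, and let $m(s, s')$ be the order of $ss'$. For $J \subseteq S$ put $W_J = \langle J \rangle$. A \emph{braid move} on a word replaces a subword $ss's\cdots$ of $m(s, s')$ consecutive letters by $s'ss'\cdots$. An element $w$ \emph{begins with} a given word if some reduced word for $w$ does, and $\Des(w)$ is the set of letters with which $w$ begins. A \emph{reflection} is a conjugate of an element of $S$. Each reflection $r$ has a positive root $\alpha_r$ in the geometric representation, whose invariant form is given by $(\alpha_s, \alpha_{s'}) = -\cos(\pi/m(s, s'))$.
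\end{notation}

We use the following standard facts; see \cite[Chapters 2--4]{BB}, especially Theorem 3.3.1 and \S 4.5. Each concerns only finitely many generators at a time, so holds in any rank.

\begin{itemize}
\item[$(W)_1$] A word that is not reduced can be changed by braid moves into a word with two equal adjacent letters.
\item[$(W)_2$] If $J \subseteq \Des(w)$ then $W_J$ is finite, and $w$ begins with every reduced word for the longest element of $W_J$.
\item[$(W)_3$] Every finite subgroup of $W$ is conjugate into a finite $W_J$.
\item[$(W)_4$] For a reflection $r$ and $s \in S$, we have $s \in \Des(r)$ if and only if $(\alpha_r, \alpha_s) > 0$. In that case $srs$ is shorter than $r$, unless $r = s$.
\item[$(W)_5$] Distinct reflections $r, r'$ generate a finite group if and only if $|(\alpha_r, \alpha_{r'})| < 1$.
\end{itemize}

In the next two lemmas assume that $7 \leq m(s, s') < \infty$ for all $s \neq s'$. Then $W_J$ is infinite when $|J| \geq 3$, so $|\Des(w)| \leq 2$ for every $w$.

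\begin{lemma}\label{descents}
There are no $w \in W$ and $a \in \Des(w)$ with $|\Des(w)| = |\Des(aw)| = 2$.
\end{lemma}

\begin{proof}
Take a counterexample with $w$ shortest, and write $\Des(w) = \{a, b\}$. By $(W)_2$, $w$ begins with $aba$, so $b \in \Des(aw)$ and $a \in \Des(baw)$. Write $\Des(aw) = \{b, c\}$, where $c \neq a$ because $a \notin \Des(aw)$. Then $aw$ begins with $bc$, so $c \in \Des(baw)$. Thus $aw$ and $b$ form a shorter counterexample.
\end{proof}

\begin{lemma}\label{triangle}
Let $a, b \in S$ be distinct, let $r_1, r_2 \in W_{\{a, b\}}$ be distinct reflections, and let $r \notin W_{\{a, b\}}$ be a reflection such that $\langle r, r_1 \rangle$ and $\langle r, r_2 \rangle$ are finite. Then some $u \in W_{\{a, b\}}$ satisfies $uru^{-1} \in S$ and $u\{r_1, r_2\}u^{-1} = \{a, b\}$.
\end{lemma}

\begin{proof}
After conjugating all three reflections, we may assume that $r$ is shortest among its $W_{\{a, b\}}$-conjugates. We show that $u = 1$ then works. By $(W)_4$ we have $a, b \notin \Des(r)$, and the numbers $p = -(\alpha_r, \alpha_a)$ and $q = -(\alpha_r, \alpha_b)$ are nonnegative. Write $\alpha_{r_i} = x_i\alpha_a + y_i\alpha_b$. The coefficients of positive roots in a dihedral group of order $2m$ have the form $\sin(k\pi/m)/\sin(\pi/m)$, so either $r_i \in \{a, b\}$ or $x_i, y_i \geq 1$. By $(W)_5$,
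\begin{equation}\label{inequality}
x_ip + y_iq < 1 \qquad (i = 1, 2).
\end{equation}
As $r_1 \neq r_2$, this gives $p, q < 1$. Hence $ra$ and $rb$ have finite order.

Suppose that $r \notin S$, so $r$ has length at least $3$. We claim that $r$ begins with $cac$ for some $c \in S$. If not, then since $r = r^{-1}$, no reduced word for $r$ starts or ends with $a$ or with a word $cac$. Consider all words $R_1aR_2a \cdots R_na$ in which each $R_i$ is a reduced word for $r$. An alternating subword through one of the displayed letters $a$ extends at most two letters to either side of it, so has length at most $5$. Every braid move therefore takes place inside some $R_i$, and produces another word of the same form. None of these words has equal adjacent letters, so all are reduced by $(W)_1$. Then $ra$ has infinite order, a contradiction.

Likewise $r$ begins with $dbd$ for some $d \in S$. Both $c$ and $d$ lie in $\Des(r)$, so they differ from $a$ and $b$. If $c \neq d$, then $\Des(r) = \{c, d\}$ and, using $(W)_2$, $\Des(cr) = \{a, d\}$. If $c = d$, then $\Des(cr) = \{a, b\}$ and, using $(W)_2$, $\Des(acr) = \{b, c\}$. Either way Lemma \ref{descents} is contradicted.

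Thus $r \in S$. Now $p, q \geq \cos(\pi/7) > \frac{1}{2}$, and \eqref{inequality} forces $r_1, r_2 \in \{a, b\}$.
\end{proof}

\begin{lemma}\label{marker}
For each infinite cardinal $\lambda$ there is a Coxeter system $(W, S)$, with $|S| = \lambda$ and all $m(s, s')$ finite, such that
\begin{enumerate}[(a)]
\item every injective endomorphism of $W$ is an inner automorphism;
\item every abelian subgroup of $W$ is countable;
\item some $X \subseteq W$ of cardinality $\lambda$ freely generates a free group and has this property: if $Y, Z \subseteq X$, $Y$ is infinite, $w \in W$ and $w^{-1}Yw \subseteq \langle Z \rangle$, then $w \in \langle Z \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Vop\v{e}nka, Pultr and Hedrl\'{\i}n \cite{VPH}, there is a relation $R \subseteq \lambda \times \lambda$ such that the identity is the only map $f: \lambda \rightarrow \lambda$ with $(f(\beta), f(\gamma)) \in R$ for all $(\beta, \gamma) \in R$. It is irreflexive, since constant maps do not preserve it. Let $S = \{s_{\beta}, s'_{\beta} : \beta < \lambda\}$, and for $\beta \neq \gamma$ put
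$$m(s_{\beta}, s_{\gamma}) = 7, \quad m(s'_{\beta}, s'_{\gamma}) = 9, \quad m(s_{\beta}, s'_{\beta}) = 11, \quad m(s_{\beta}, s'_{\gamma}) = \begin{cases} 13 & \text{if } (\beta, \gamma) \in R, \\ 15 & \text{otherwise.} \end{cases}$$
An injection $S \rightarrow S$ preserving $m$ has the form $s_{\beta} \mapsto s_{f(\beta)}$, $s'_{\beta} \mapsto s'_{f(\beta)}$ with $f$ preserving $R$, so it is the identity.

(a) Let $\phi: W \rightarrow W$ be an injective homomorphism. All labels are odd, so by $(W)_3$ every involution is a reflection. The reflections $\phi(s)$, $s \in S$, generate finite groups in pairs and infinite groups in triples. By $(W)_3$ and Lemma \ref{triangle}, after composing $\phi$ with an inner automorphism we may assume that it sends three elements of $S$ to elements $a, b, c$ of $S$.

Suppose that $r = \phi(s) \notin S$ for some $s \in S$. Lemma \ref{triangle}, with $r_1 = a$ and $r_2 = b$, gives $u \in W_{\{a, b\}}$ normalizing $\{a, b\}$ with $uru^{-1} = d \in S \setminus \{a, b\}$. Since $u \neq 1$ and $m(a, b)$ is odd, $u$ is the longest element of $W_{\{a, b\}}$. It is an involution which interchanges $\alpha_a$ and $-\alpha_b$, and $\alpha_r = u\alpha_d$. So $(\alpha_r, \alpha_a) = -(\alpha_d, \alpha_b) > 0$, and similarly $(\alpha_r, \alpha_b) > 0$. Thus $a, b \in \Des(r)$. The same argument with $a, c$ gives $c \in \Des(r)$, contrary to $|\Des(r)| \leq 2$. Hence $\phi(S) \subseteq S$. As $\phi$ preserves orders, it is the identity on $S$.

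(b) Moussong's theorem \cite[\S 12.6]{Da} says that a Coxeter group of finite rank is word-hyperbolic if it has no affine standard parabolic subgroup of rank at least $3$ and no commuting pair of infinite standard parabolic subgroups. It applies to $W_J$ for every finite $J \subseteq S$. So if $A \leq W$ is abelian, its finitely generated subgroups are virtually cyclic, and $A$ has torsion-free rank at most $1$. Its torsion subgroup has order at most $30$ by $(W)_3$. Thus $A$ is countable.

(c) Partition $S$ into triples $\{a_{\xi}, b_{\xi}, c_{\xi}\}$, $\xi < \lambda$. Put $x_{\xi} = a_{\xi}b_{\xi}c_{\xi}$ and $X = \{x_{\xi} : \xi < \lambda\}$, and let $W^{\xi}$ be generated by the elements of $S$ outside the $\xi$th triple. Consider a word made alternately of nonempty reduced words in the generators of $W^{\xi}$ and of positive powers of $a_{\xi}b_{\xi}c_{\xi}$ or of $c_{\xi}b_{\xi}a_{\xi}$. No letter from the triple has two equal neighbours, so no braid move involves such a letter. Braid moves thus preserve the form of the word, which is reduced by $(W)_1$. Therefore $x_{\xi}$ has infinite order and
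$$\langle W^{\xi}, x_{\xi} \rangle = W^{\xi} * \langle x_{\xi} \rangle.$$
Since $X \setminus \{x_{\xi}\} \subseteq W^{\xi}$, the set $X$ is a free basis of $\langle X \rangle$. Given $Y$, $Z$ and $w$, choose $x_{\xi} \in Y$ with $w \in W^{\xi}$. Then $w^{-1}x_{\xi}w \in \langle Z \setminus \{x_{\xi}\} \rangle * \langle x_{\xi} \rangle$, and uniqueness of normal forms in $W^{\xi} * \langle x_{\xi} \rangle$ gives $w \in \langle Z \setminus \{x_{\xi}\} \rangle$.
\end{proof}

\begin{notation}
Let $K$ be a group, and for each $t \in T$ let $L_t$ be a group with a subgroup $E_t$ that is identified with a subgroup of $K$. The \emph{star amalgam} $K^+$ is obtained from the free product of $K$ and all the $L_t$ by making these identifications. We call the $L_t$ its \emph{leaves}. The groups $K$ and $L_t$ embed in $K^+$, with
$$L_t \cap K = E_t \quad \text{and} \quad L_t \cap L_{t'} \leq K \text{ for } t \neq t'.$$
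The group $K^+$ acts without inversions on its Bass--Serre tree. The vertices are the cosets $gK$ and $gL_t$, and the edge $gE_t$ joins $gK$ to $gL_t$ \cite[\S I.4]{Se}.

For actions on trees without inversions we use the following facts \cite[\S\S I.4, I.6]{Se}. A finite group fixes a vertex. For an element $g$, either the fixed set $\Fix(g)$ is a nonempty subtree, or $g$ translates a unique line, its \emph{axis}. Two commuting elements that each fix a vertex have a common fixed vertex.
\end{notation}

\begin{lemma}\label{twoedges}
If $A \leq K$, $g \in K^+ \setminus K$ and $g^{-1}Ag \leq K$, then there are $t \in T$, $k \in K$ and $l \in L_t \setminus E_t$ such that $A \leq kE_tk^{-1} \cap (kl)E_t(kl)^{-1}$.
\end{lemma}

\begin{proof}
The group $A$ fixes the distinct vertices $K$ and $gK$. So it fixes the first two edges of the path between them, which have the form $kE_t$ and $klE_t$.
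\end{proof}

\section{Proof of Theorem \ref{main}}\label{theproof}

Let $\kappa$, $\lambda$, $H$ and $M$ be as in the theorem, and put $Q = \Aut(M)$. Let $\Omega$ consist of the universe of $M$ together with $\lambda$ further points, which are fixed by $Q$. Put
$$(\rho, \tau) = \begin{cases} (\aleph_1, \omega) & \text{if } \kappa = \aleph_0, \\ (\kappa, \kappa^+) & \text{if } \kappa > \aleph_0. \end{cases}$$
Thus $\rho$ is uncountable, $\rho, \tau \leq \kappa^+ \leq \lambda$, and $\cf(\tau) \geq \kappa$. Take $(W, S)$ and $X$ from Lemma \ref{marker}, and enumerate $X$ without repetitions as
$$X = \{x_{\xi} : \xi < \lambda\} \cup \{y_{\zeta, \alpha, k} : \zeta < \tau,\ \alpha < \lambda,\ k < \omega\}.$$
A \emph{pattern} is a cardinal $\theta < \kappa$ together with a set $\Sigma(\bar{u}, \bar{v})$ of fewer than $\kappa$ equations and inequations in the variables $\bar{u} = (u_{\xi} : \xi < \theta)$ and $\bar{v} = (v_{\xi} : \xi < \theta)$. There are at most $\lambda^{<\kappa} = \lambda$ patterns.

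Fix $I \subseteq \lambda$ with $|I| = \lambda$. We define a continuous increasing chain $(G_{\zeta} : \zeta < \tau)$ of groups of cardinality $\lambda$, with compatible actions of $Q$ by automorphisms. Let $G_0 = H * F(\Omega)$, where $Q$ acts trivially on $H$ and permutes $\Omega$. At limits take unions. The group $G_{\zeta + 1}$ is a star amalgam of $G_{\zeta}$ with leaves chosen as follows, the residue of an ordinal modulo $3$ being that of its finite part.

\begin{itemize}
\item[$(*)_1$] Suppose $\zeta \equiv 0 \pmod 3$. The indices are the pairs $t = (\Sigma, \bar{a})$, where $\Sigma$ is a pattern, $\bar{a}$ is a sequence in $G_{\zeta}$ of the corresponding length, and $\Sigma(\bar{a}, \bar{v})$ is solvable in an overgroup of $G_{\zeta}$. Let $E_t = \langle \bar{a} \rangle$, and let $L_t$ be the quotient of $E_t * F(\bar{v})$ by the equations of $\Sigma(\bar{a}, \bar{v})$. There is a homomorphism from $L_t$ to that overgroup which is the identity on $E_t$ and sends $\bar{v}$ to a solution. So $E_t$ embeds in $L_t$, and $\bar{v}$ satisfies the inequations in $L_t$ as well. Note that $|L_t| < \rho$.

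\item[$(*)_2$] Suppose $\zeta \equiv 1 \pmod 3$. There is one leaf, amalgamated over the trivial group. It is the free group $D_{\zeta + 1}$ on new letters $x_{\zeta + 1, \xi}$ ($\xi < \lambda$) and $z_{\zeta + 1, k}$ ($k < \omega$). Put $F_{\zeta + 1} = \langle x_{\zeta + 1, \xi} : \xi < \lambda \rangle$.

\item[$(*)_3$] Suppose $\zeta \equiv 2 \pmod 3$, so that $G_{\zeta} = G_{\zeta - 1} * D_{\zeta}$. We call $\zeta$ a \emph{marking stage}. The group $Q$ has exactly $\lambda$ orbits on the nonempty finite sequences in $G_{\zeta - 1}$, as it fixes $\lambda$ points of $\Omega$. Choose a map $\chi_{\zeta}$ from the set of these sequences onto $I$ whose fibres are the orbits. The indices are the triples $t = (\zeta, i, \bar{g})$ with $i \in \{0, 1\}$ and $\bar{g} = (g_0, \ldots, g_n)$ such a sequence. The leaf $L_t$, called a \emph{marker}, is a copy of $W$ with a fixed isomorphism $e_t: W \rightarrow L_t$. It is attached by the identifications
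$$e_t(x_{\xi}) = x_{\zeta, \xi} \quad (\xi < \lambda), \qquad e_t(y_{\zeta, \chi_{\zeta}(\bar{g}), k}) = g_kz_{\zeta, k} \quad (k \leq n),$$
and $E_t$ is the group generated by these elements.
\end{itemize}

In $(*)_3$, consider the automorphism of $G_{\zeta}$ that sends $z_{\zeta, k}$ to $g_kz_{\zeta, k}$ for $k \leq n$ and fixes $G_{\zeta - 1}$ and the other letters. It carries a subset of the basis of $D_{\zeta}$ to the listed elements of $G_{\zeta}$. So these elements form a free basis, and the identifications are legitimate. It also follows that $E_t$ is a free factor of $G_{\zeta}$, hence malnormal in $G_{\zeta}$, and that its conjugates in $G_{\zeta}$ meet $G_{\zeta - 1}$ trivially. Observe that $F_{\zeta} \leq E_t$. At each step there are at most $\lambda$ leaves, so $|G_{\zeta + 1}| = \lambda$.

Let $Q$ act on the indices by acting on the entries of $\bar{a}$ or $\bar{g}$, and trivially on the single index in $(*)_2$. For $q \in Q$ define an isomorphism $L_t \rightarrow L_{qt}$ by $\bar{a} \mapsto q\bar{a}$, $\bar{v} \mapsto \bar{v}$ in $(*)_1$, by the identity in $(*)_2$, and by $e_{qt} \circ e_t^{-1}$ in $(*)_3$. This agrees with $q$ on $E_t$; in the last case the reason is that $\chi_{\zeta}$ is constant on orbits. These maps extend the action of $Q$ to $G_{\zeta + 1}$, in such a way that
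\begin{equation}\label{equivariance}
q(L_t) = L_{qt}, \text{ and } q \text{ is the identity on } L_t \text{ if } qt = t.
\end{equation}
In particular $Q$ fixes each $F_{\zeta}$ pointwise.

Let $G = G^I = \bigcup_{\zeta < \tau} G_{\zeta}$, a group of cardinality $\lambda$ containing $H$. Since $\cf(\tau) \geq \kappa$, the coefficients of any system of fewer than $\kappa$ equations and inequations over $G$ lie in some $G_{\zeta}$ with $\zeta \equiv 0 \pmod 3$. So $G$ is $\kappa$-existentially closed by $(*)_1$.

\begin{claim}\label{conjugators}
Suppose that $A \leq G_{\zeta}$, $g \in G$ and $g^{-1}Ag \leq G_{\zeta}$. Then $g \in G_{\zeta}$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\zeta$ is not a marking stage and $|A| \geq \rho$;
\item $\zeta$ is a marking stage and $A = F_{\zeta}$.
\end{enumerate}
\end{claim}

\begin{proof}
Otherwise $g \in G_{\eta + 1} \setminus G_{\eta}$ for some $\eta \geq \zeta$. Lemma \ref{twoedges} gives an index $t$ of step $\eta$, $k \in G_{\eta}$ and $l \in L_t \setminus E_t$ with $A \leq kE_tk^{-1} \cap (kl)E_t(kl)^{-1}$. As $|E_t| \geq |A| \geq \rho$, the ordinal $\eta$ is a marking stage. We cannot have $\eta > \zeta$, since $kE_tk^{-1}$ meets $G_{\eta - 1}$ trivially. So $\eta = \zeta$, and we are in case (ii). Now $F_{\zeta} \leq E_t \cap kE_tk^{-1}$, and malnormality gives $k \in E_t$. Then $kl \in L_t \setminus E_t$ and $(kl)^{-1}F_{\zeta}(kl) \leq E_t$, contrary to Lemma \ref{marker}(c).
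\end{proof}

\begin{claim}\label{frames}
Let $\zeta$ and $\eta$ be marking stages. Then $F_{\zeta}$ is not conjugate in $G$ into $G_{\zeta - 1}$. If $g \in G$ and $gx_{\zeta, \xi}g^{-1} = x_{\eta, \xi}$ for all $\xi < \lambda$, then $\zeta = \eta$ and $g = 1$.
\end{claim}

\begin{proof}
By Claim \ref{conjugators}(ii), an element conjugating $F_{\zeta}$ into $G_{\zeta - 1}$ would lie in $G_{\zeta} = G_{\zeta - 1} * D_{\zeta}$, where there is no such element. This proves the first assertion. In the second, it excludes both $\eta < \zeta$ and $\zeta < \eta$. Then $g \in G_{\zeta}$ by Claim \ref{conjugators}(ii), and the nonabelian free factor $F_{\zeta}$ has trivial centralizer in $G_{\zeta}$.
\end{proof}

The next claim is where the inequality $\kappa < \lambda$ is essential.

\begin{claim}\label{location}
Suppose that $K \leq G$ is either isomorphic to $W$, or abelian of cardinality greater than $\kappa$. Then $K$ is conjugate into $G_0$ or into a marker.
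\end{claim}

\begin{proof}
Let $Y$ be the image of $S$ in the first case, and let $Y = K$ in the second. Then $Y$ generates $K$ and $|Y| > \kappa$. Call a subset of $Y$ \emph{large} if it has at least $\rho$ elements. The group generated by a large set is not free, since it has torsion or is uncountable and abelian. Let $\mathcal{T}_{\eta}$ be the Bass--Serre tree of the star amalgam $G_{\eta + 1}$. Each edge stabilizer is free or of cardinality less than $\rho$. So a large subset of $Y \cap G_{\eta + 1}$ fixes no edge of $\mathcal{T}_{\eta}$, and hence fixes at most one vertex. We first show:

\begin{itemize}
\item[$(\dagger)$] if a large set $Y_0 \subseteq Y \cap G_{\eta + 1}$ fixes a vertex $v$ of $\mathcal{T}_{\eta}$, then every $y \in Y \cap G_{\eta + 1}$ fixes $v$.
\end{itemize}

In the abelian case $Y_0$ also fixes $yv$, so $yv = v$. In the Coxeter case suppose that $yv \neq v$, and consider the first edge of the path from $v$ to $\Fix(y)$. For $y' \in Y_0$ the group $\langle y, y' \rangle$ is finite, so $y'$ fixes a vertex of $\Fix(y)$ as well as $v$. Then all of $Y_0$ fixes that edge, which is impossible. This proves $(\dagger)$.

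It follows that if $Y \cap G_{\zeta}$ is large then $Y \subseteq G_{\zeta}$. Indeed, for $\eta \geq \zeta$ we may apply $(\dagger)$ to the vertex $G_{\eta}$ and obtain $Y \cap G_{\eta + 1} \subseteq G_{\eta}$. Moreover $Y \cap G_{\zeta}$ is large for some $\zeta < \tau$. For $\kappa = \aleph_0$ this holds because $Y$ is uncountable and $\tau = \omega$, and for $\kappa > \aleph_0$ because any $\kappa$ elements of $G$ lie in a single $G_{\zeta}$.

Replace $K$ and $Y$ by conjugates so that this $\zeta$ is as small as possible. Then $K \leq G_{\zeta}$, and we are done if $\zeta = 0$. If $\zeta$ were a limit ordinal, $Y$ would be a union of at most $\kappa$ sets $Y \cap G_{\eta}$, each of size at most $\kappa$. So $\zeta = \eta + 1$, and $K$ acts on $\mathcal{T}_{\eta}$.

Any two elements of $Y$ have a common fixed vertex. In the Coxeter case they generate a finite group. In the abelian case it suffices to see that no element has an axis. Such an axis would be $K$-invariant, and would be fixed pointwise by a subgroup of countable index in $K$, which is a large set.

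Choose a vertex $v$, and for $y \in Y$ let $v_y$ be the vertex of $\Fix(y)$ nearest to $v$. For $y, y' \in Y$, both $v_y$ and $v_{y'}$ lie on the path from $v$ to a common fixed vertex of $y$ and $y'$. Hence $v_y$ is determined by its distance from $v$, and there are only countably many vertices $v_y$. One of them is therefore fixed by a large set, and then by $K$, according to $(\dagger)$. By minimality $K$ is not conjugate into $G_{\eta}$, so it is conjugate into a leaf. The leaves in $(*)_1$ are too small and the leaf in $(*)_2$ is free, so this leaf is a marker.
\end{proof}

Say that an endomorphism of $G$ is \emph{locally in $Q$} if on each finite subset of $G$ it agrees with some element of $Q$. For each $I$ we fix one group $G^I$ constructed as above, always using the same $H$, $\Omega$, $W$ and enumeration of $X$. Primes will denote the objects belonging to $G' = G^{I'}$.

\begin{claim}\label{embeddings}
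Let $\pi: G \rightarrow G'$ be an injective homomorphism whose image is not conjugate into $G'_0$. Then $I \subseteq I'$. If $I = I'$, then $\pi = \iota_h \circ \sigma$ for some $h \in G$ and some $\sigma$ that is locally in $Q$.
\end{claim}

\begin{proof}
Let $L_t$ be a marker of stage $\zeta$. By Claim \ref{location}, $\pi(L_t)$ is conjugate into $G'_0$ or into a marker of $G'$. In the second case Lemma \ref{marker}(a) gives $h_t \in G'$ and a marker $L'_{t^*}$ with
\begin{equation}\label{standard}
\pi \circ e_t = \iota_{h_t} \circ e'_{t^*}.
\end{equation}
Then $\pi(F_{\zeta})$ is conjugate to some $F'_{\eta}$, so by Claim \ref{frames} it is not conjugate into $G'_0$. Call $\zeta$ \emph{degenerate} if $\pi(F_{\zeta})$ is conjugate into $G'_0$. We have shown that at a degenerate stage every $\pi(L_t)$ is conjugate into $G'_0$, while at a nondegenerate stage \eqref{standard} holds for every $t$.

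By Claim \ref{conjugators}(i), a subgroup of $G'$ of cardinality at least $\rho$ lies in at most one conjugate of $G'_0$. If $\zeta$ is degenerate, the images of the markers of stage $\zeta$ all contain $\pi(F_{\zeta})$, so they lie in the same conjugate of $G'_0$. The union of these markers contains $gz_{\zeta, 0}$ for every $g \in G_{\zeta - 1}$, including $g = 1$, so this conjugate contains $\pi(G_{\zeta - 1})$. In particular it contains $\pi(G_0)$, and so does not depend on $\zeta$. If the degenerate stages were unbounded in $\tau$, it would contain $\pi(G)$. Hence all sufficiently large marking stages are nondegenerate.

Fix a nondegenerate stage $\zeta$. For $t$ of stage $\zeta$, with $t^*$ of stage $\eta$, equation \eqref{standard} gives $\pi(x_{\zeta, \xi}) = h_tx'_{\eta, \xi}h_t^{-1}$ for all $\xi$. By Claim \ref{frames}, neither $\eta$ nor $h_t$ depends on $t$. Write $h_{\zeta} = h_t$ and $\sigma_{\zeta} = \iota_{h_{\zeta}}^{-1} \circ \pi$, so that
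$$\sigma_{\zeta} \circ e_t = e'_{t^*} \quad \text{for all } t \text{ of stage } \zeta.$$
Let $\bar{g} = (g_0, \ldots, g_n)$ be a sequence in $G_{\zeta - 1}$. Put $\alpha = \chi_{\zeta}(\bar{g})$ and $t_i = (\zeta, i, \bar{g})$ for $i = 0, 1$. Since $\sigma_{\zeta}$ is injective and $e_{t_0} \neq e_{t_1}$, we have $t_0^* \neq t_1^*$. The element
$$\sigma_{\zeta}(g_0z_{\zeta, 0}) = e'_{t_0^*}(y_{\zeta, \alpha, 0}) = e'_{t_1^*}(y_{\zeta, \alpha, 0})$$
lies in two different leaves of stage $\eta$, and therefore in $E'_{t_0^*}$. Write $t_0^* = (\eta, j, \bar{g}')$ and $\beta = \chi'_{\eta}(\bar{g}')$. Then $y_{\zeta, \alpha, 0}$ belongs to the subgroup of $W$ generated by the $x_{\xi}$ and the $y_{\eta, \beta, k}$. As $X$ is a free basis, $\eta = \zeta$ and $\alpha = \beta \in I'$. Since $\chi_{\zeta}$ is onto $I$, we conclude that $I \subseteq I'$.

Now let $I = I'$, so $G = G'$. The equality $\alpha = \beta$ says that $\bar{g}' = q\bar{g}$ for some $q \in Q$. Thus
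$$\sigma_{\zeta}(g_kz_{\zeta, k}) = e_{t_0^*}(y_{\zeta, \alpha, k}) = q(g_k)z_{\zeta, k} \qquad (k \leq n).$$
Taking $\bar{g} = (1, \ldots, 1)$ shows that $\sigma_{\zeta}$ fixes every $z_{\zeta, k}$. Hence $\sigma_{\zeta}$ agrees with an element of $Q$ on each finite subset of $G_{\zeta - 1}$. It also fixes $F_{\zeta}$ pointwise, since $\eta = \zeta$. If $\epsilon > \zeta$ is another nondegenerate stage, then $\sigma_{\epsilon}$ fixes $F_{\zeta} \leq G_{\epsilon - 1}$ pointwise because $Q$ does. So $h_{\zeta}^{-1}h_{\epsilon}$ centralizes $F_{\zeta}$, and $h_{\zeta} = h_{\epsilon}$ by Claim \ref{frames}. The maps $\sigma_{\zeta}$ are therefore all equal to a single map $\sigma$, which is locally in $Q$.
\end{proof}

\begin{claim}\label{local}
Let $\sigma$ be an endomorphism of $G$ that is locally in $Q$. If $\sigma$ is onto, or if every embedding $M \rightarrow M$ is onto, then $\sigma \in Q$.
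\end{claim}

\begin{proof}
The map $\sigma$ fixes $H$ and $\Omega \setminus M$ pointwise, and it restricts to an embedding $M \rightarrow M$. Also $\sigma(g) \in M$ only if $g \in M$. Under either hypothesis, then, $\sigma \upharpoonright M$ is an automorphism of $M$. Composing with an element of $Q$, we may assume that $\sigma$ is the identity on $G_0$. We show by induction that it is the identity on each $G_{\zeta}$, the limit steps being clear.

Suppose that $\sigma$ is the identity on $G_{\zeta}$, and let $g \in L_t \setminus E_t$ for a leaf $L_t$ of step $\zeta$. Choose $q \in Q$ with $q(g) = \sigma(g)$. Let $a$ be any entry of the sequence occurring in $t$, and choose $q' \in Q$ agreeing with $\sigma$ on $\{g, a\}$. The element $q(g) = q'(g)$ lies in $L_{qt} \cap L_{q't}$ but not in $G_{\zeta}$, so $qt = q't$. Consequently $q(a) = q'(a) = \sigma(a) = a$. As $a$ was arbitrary, $qt = t$, and \eqref{equivariance} gives $\sigma(g) = q(g) = g$. So $\sigma$ is the identity on $G_{\zeta + 1}$.
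\end{proof}

We can now finish the proof of Theorem \ref{main}. Take a family of $2^{\lambda}$ subsets $I \subseteq \lambda$ of cardinality $\lambda$, none contained in another. For instance, identify $\lambda$ with $\lambda \times \{0, 1\}$ and use the graphs of the functions $\lambda \rightarrow \{0, 1\}$. The image of an isomorphism $G \rightarrow G'$ is not conjugate into the proper subgroup $G'_0$, so by Claim \ref{embeddings} the groups $G^I$ are pairwise non-isomorphic.

For the same reason Claims \ref{embeddings} and \ref{local} apply to every automorphism of $G$, giving $\Aut(G) = \Inn(G) \cdot Q$. The action of $Q$ is faithful because $M \subseteq G$. We have $Q \cap \Inn(G) = 1$ because $Q$ fixes $F_2$ pointwise and $F_2$ has trivial centralizer by Claim \ref{frames}. This proves (a).

An abelian subgroup of cardinality greater than $\kappa$ does not embed in $W$, by Lemma \ref{marker}(b). By Claim \ref{location} it is conjugate into $G_0 = H * F(\Omega)$, and then into $H$ by the Kurosh subgroup theorem. This proves (b).

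Finally, $G$ is simple, so any nontrivial homomorphism $\pi: G \rightarrow G'$ is injective. If $\pi(G)$ were conjugate into $G'_0$, the Kurosh subgroup theorem would make it conjugate into $H$, and $H$ would have a simple subgroup of cardinality $\lambda$. Under the hypothesis of (c), Claim \ref{embeddings} therefore applies to $\pi$. Together with Claim \ref{local} it proves (c). \qed

\section{The possible sizes of $G$ and $\Aut(G)$}\label{sizes}

We show that Theorem \ref{main} covers every case of the Question, using two known results.

\begin{lemma}\label{necessary}
Let $G$ be a $\kappa$-existentially closed group of cardinality $\lambda$.
\begin{enumerate}[(a)]
\item \cite[Theorem 14]{CS}, \cite[Proposition 2.2]{Br} We have $\lambda^{<\kappa} = \lambda$.
\item \cite[Theorem 1]{KKLM} If $\lambda = \kappa$ is regular, then $|\Aut(G)| = 2^{\lambda}$.
\end{enumerate}
\end{lemma}

The countable case of (b) is classical. Every finite subset of $G$ has nontrivial centralizer and $G$ has trivial center, so the Polish group $\Aut(G)$ is not discrete and has cardinality $2^{\aleph_0}$.

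\begin{corollary}\label{biconditional}
For infinite cardinals $\kappa$ and $\lambda$ the following are equivalent.
\begin{enumerate}
\item[(A)] There is a complete $\kappa$-existentially closed group of cardinality $\lambda$.
\item[(B)] Some $\kappa$-existentially closed group of cardinality $\lambda$ has fewer than $2^{\lambda}$ automorphisms.
\item[(C)] $\kappa < \lambda = \lambda^{<\kappa}$.
\end{enumerate}
When they hold, the group in (A) can be chosen so that all its nontrivial endomorphisms are inner and all its maximal abelian subgroups have cardinality $\kappa$.
\end{corollary}

\begin{proof}
Clearly (A) implies (B). Assume (B). By Lemma \ref{necessary}(a), $\lambda = \lambda^{<\kappa} \geq \kappa$. If $\lambda = \kappa$, then $\kappa^{<\kappa} = \kappa$ makes $\kappa$ regular, and Lemma \ref{necessary}(b) is contradicted. So (C) holds.

Assuming (C), apply Theorem \ref{main} with $H$ trivial and $M$ a point. It remains only to note that an abelian subgroup $A$ with $|A| < \kappa$ is not maximal, since the system $\{[x, a] = 1,\ x \neq a : a \in A\}$ has a solution in $G \times \mathbb{Z}$ and hence in $G$.
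\end{proof}

The same theorem shows that, for $\lambda > \kappa$, being $\kappa$-existentially closed does not restrict the number of automorphisms beyond the bound $|\Aut(G)| \geq |G|$.

\begin{corollary}\label{spectrum}
Suppose that $\aleph_0 \leq \kappa < \lambda = \lambda^{<\kappa}$. For a cardinal $\nu$ the following are equivalent.
\begin{enumerate}
\item[(A)] Some $\kappa$-existentially closed group of cardinality $\lambda$ has exactly $\nu$ automorphisms.
\item[(B)] $\nu \geq \lambda$, and some structure of cardinality $\lambda$ has exactly $\nu$ automorphisms.
\end{enumerate}
They hold for $\nu = \lambda^{\theta}$ whenever $1 \leq \theta \leq \lambda$. Moreover, every group of cardinality at most $\lambda$ is isomorphic to $\Out(G)$ for some $\kappa$-existentially closed group $G$ of cardinality $\lambda$.
\end{corollary}

\begin{proof}
For (A) implies (B), take the group itself as the structure. For the converse, Theorem \ref{main}(a) gives $|\Aut(G)| = \lambda \cdot |\Aut(M)|$.

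Given a group $B$ and a cardinal $\theta \geq 1$, let $M$ have universe $\theta \times B$, a predicate for each set $\{\alpha\} \times B$, and a function $(\alpha, x) \mapsto (\alpha, xb)$ for each $b \in B$. Then $\Aut(M) \cong B^{\theta}$. Taking $|B| = \lambda$ gives $\nu = \lambda^{\theta}$, and taking $\theta = 1$ gives the last assertion.
\end{proof}

\end{document}
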